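# One Reduction for Lower Bounds on Families of Dynamic Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henzinger, Paz, and Sricharan showed that, under the OMv conjecture, dynamic maximum matching, $(s,t)$-distance, and densest subgraph remain hard on constant-degree graphs, expanders, and power-law graphs. Their proof builds a separate reduction graph for each of the nine combinations. We derive all nine bounds from one directed graph, made of four binary trees that exchange subtrees as the input changes. Each problem then needs one constant-size gadget, and one expansion lemma and one padding lemma serve all three problems. In every case we rule out $O(m^{1/2-\epsilon})$ update time together with $O(m^{1-\epsilon})$ query time on $m$-edge graphs. For densest subgraph, this doubles both exponents of the original theorem.

## 1 Introduction

A dynamic graph algorithm answers queries about a graph whose edges are inserted and deleted over time. The online matrix-vector (OMv) conjecture [10] gives polynomial lower bounds for many such algorithms, but the usual hard instances have nodes of large degree, sparse cuts, and no prescribed degree distribution. Henzinger, Paz, and Sricharan [11] proved that three basic problems stay hard when any one of these features is removed. We give a short, uniform proof of their theorem.

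**Constant-degree graphs.** The reductions of [11] lower the degree with paths for matching, with binary trees for distance, and with large, highly connected regular graphs for densest subgraph. Each has its own correctness proof. The last one spends $\Theta(n^4)$ nodes on an $n\times n$ matrix, and so gives a weaker bound.

**Expanders.** For each problem, [11] modifies the reduction graph and verifies expansion by a case analysis of how a cut meets its layers. Abboud and Wallheimer [2, 3] later gave an alternative route to hardness on expanders, through self-reductions and an expander version of OMv. Their $(s,t)$-distance bound does not restrict the degree, and their work does not address power laws.

**Power-law graphs.** Here updates threaten the degree distribution. For matching, [11] offsets them by further updates in a host graph whose matching numbers are precomputed. For densest subgraph, it adds compensating cycles and requires the exponent to exceed $2.74$.

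### 1.1 Our Results

**Theorem 1.** *Assume the OMv conjecture, and fix $\epsilon>0$ and $\beta>2$. Consider any of the problems*

- *(a) the size of a maximum matching, or the existence of a perfect matching,*
- *(b) the $(s,t)$-distance,*
- *(c) the density of a densest subgraph,*

*on any of the families*

- *(i) graphs of maximum degree $3$ for (a) and (b), and $5$ for (c),*
- *(ii) graphs of constant degree and constant expansion,*
- *(iii) power-law graphs with exponent $\beta$.*

*No dynamic algorithm with polynomial preprocessing has amortized update time $O(N^{1/2-\epsilon})$ and query time $O(N^{1-\epsilon})$ on $N$-node graphs. The hard graphs have $m=\Theta(N)$ edges, so the same holds with $m$ in place of $N$. For (a) and (b) they are bipartite.*

The theorem relates to [11] as follows.

1. *Main results.* It contains all nine main bounds of [11]. No lemma of that paper is used.
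2. *Densest subgraph.* The exponents in [11] are $1/4$ for updates and $1/2$ for queries. We obtain $1/2$ and $1$, and allow every $\beta>2$.
3. *Matching.* Our expanders are bipartite, whereas those constructed for matching in [11] are not.
4. *Further results.* Small changes also give the degree trade-off and the approximation bound of [11]. We do not treat its partially dynamic bounds.

### 1.2 Our Techniques

We first encode the input as reachability in a layered digraph. A bit of an input vector decides which of two trees holds a given subtree. Flipping the bit swaps that subtree with a spare one, so the trees keep their shape and every node keeps its degree.

We then replace each node by a connected gadget of constant size. For distance the gadget is a node, for matching it is an edge, and for densest subgraph it is a node joined to a clique. In the last case, one edge count shows that the density exceeds a threshold exactly when a directed cut separates $s$ from $t$.

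The two invariants of a swap take care of the graph families. Since the trees keep their shape, all nodes can be routed with constant congestion to an expander attached at the leaves, and this proves expansion without cases. Since the degrees are fixed, one static graph completes the degree distribution to a power law.

Several ingredients are borrowed. Binary trees, redirection to spare trees, and an expander at the leaves all appear in the distance reductions of [11]. Our swap is a symmetric form of that redirection. Appendix A gives the remaining credits.

**Organisation.** Section 2 fixes the definitions. Section 3 builds the digraph, and Section 4 translates it to the three problems. Section 5 proves Theorem 1, and Section 6 gives the two extensions.

## 2 Preliminaries

Graphs are simple and unweighted. A dynamic algorithm preprocesses an initial graph, and each query returns one value. A lower bound for a family requires the graph to belong to the family after every single update.

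Vectors and matrices are Boolean. In the OMv problem, an $n\times n$ matrix $M$ is followed by $n$ vectors $v$, and each product $Mv$ is due before the next vector arrives. The *OMv conjecture* says that, for every $\epsilon>0$, no algorithm does this in time $O(n^{3-\epsilon})$ with error probability at most $1/3$. In the OuMv problem, $n$ pairs $(u,v)$ arrive instead, and the bit $uMv$ is due after each pair.

**Theorem 2** ([10]). *Under the OMv conjecture, for every $\epsilon>0$, no algorithm solves OuMv with error probability at most $1/3$ in time $O(n^{3-\epsilon})$, even after polynomial-time preprocessing of $M$.*

The *density* $\rho(G)$ is the maximum of $|E(S)|/|S|$ over nonempty node sets $S$, where $E(S)$ is the set of edges inside $S$. A graph has *expansion* at least $h$ if every cut $(S,\bar S)$ is crossed by at least $h\min\{|S|,|\bar S|\}$ edges.

**Theorem 3** (Margulis, Gabber and Galil [6]; see [12, Section 8]). *There is a constant $h_0>0$ such that, for every $q$, one can construct in time polynomial in $q$ a bipartite graph with $q^2$ nodes on each side, maximum degree at most $8$, and expansion at least $h_0$.*

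For this form of the statement, take the bipartite double cover of the $8$-regular expander on $\mathbb Z_q^2$ and merge parallel edges.

Let $N_d$ be the number of nodes of degree $d$. An exact $(\alpha,\beta)$-*power law* [4] has $N_d=\lfloor e^\alpha/d^\beta\rfloor$ for all $d\ge1$. We assume that these numbers are computable in polynomial time. Updates make some slack necessary, and [11] obtains its relaxed power laws by allowing four nodes to have the wrong degree. Our graphs satisfy

$$\bigl|N_d-\lfloor e^\alpha/d^\beta\rfloor\bigr|\le 3\qquad\text{for all } d\ge 1 \tag{1}$$

at all times, with $\alpha$ fixed. Errors occur only at bounded degrees, where $N_d=\Theta(N)$. The normalisation $N=\zeta(\beta)e^\alpha$ can be made exact by adding isolated nodes, which changes neither the matching size, the distance, nor the density.

Finally, a digraph is *layered* if its nodes have levels $0,\dots,\ell$, every arc leads from one level to the next, and there are distinguished nodes $s$ on level $0$ and $t$ on level $\ell\ge1$.

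## 3 The Reduction Digraph

By padding with zeros, assume that $n=2^k$ with $k\ge1$.

### 3.1 Static Graph

Take four complete binary trees of height $2k$.

- The two *left* trees have roots $s$ and $s'$, and their arcs point away from the root.
- The two *right* trees have roots $t$ and $t'$, and their arcs point towards the root.

Each tree has $n$ subtrees rooted at depth $k$, each with $n$ leaves. Call them $L_i$ under $s$, $L'_i$ under $s'$, $R_j$ under $t$, and $R'_j$ under $t'$, for $1\le i,j\le n$. Write $L_i[j]$ for the $j$th leaf of $L_i$, and $R_j[i]$ for the $i$th leaf of $R_j$.

### 3.2 Input-Dependent Edges

To *swap* two subtrees is to exchange the parents of their roots.

- If $M_{ij}=1$, add the *matrix arc* from $L_i[j]$ to $R_j[i]$.
- If $u_i=0$, swap $L_i$ and $L'_i$.
- If $v_j=0$, swap $R_j$ and $R'_j$.

Call the result $D$. For all $u$ and $v$, it consists of four complete binary trees and the matrix arcs. The in-degree and out-degree of each node are independent of $u$ and $v$. Each is at most $2$, and their sum is at most $3$.

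Give a node of depth $z$ the level $z$ on the left and $4k+1-z$ on the right. This makes $D$ layered, with $\ell=4k+1$.

### 3.3 Paths in the Graph

**Lemma 4.** *In $D$, the node $s$ reaches $t$ if and only if $uMv=1$.*

*Proof.* A directed path from $s$ to $t$ descends the tree of $s$, takes one matrix arc, and climbs the tree of $t$. Such a path exists exactly when, for some $M_{ij}=1$, the subtree $L_i$ hangs under $s$ and $R_j$ hangs under $t$. These two conditions say that $u_i=1$ and $v_j=1$. ∎

## 4 From Reachability to the Three Problems

In this section $D$ may be any layered digraph. We turn it into three undirected graphs by the same rule. Each node $x$ becomes a connected *gadget* with an entry $x^-$ and an exit $x^+$, and each arc $(x,y)$ becomes the edge $x^+y^-$.

### 4.1 Maximum Matching

The gadget of $x\notin\{s,t\}$ is the edge $x^-x^+$. The gadgets of $s$ and $t$ are the single nodes $s^+$ and $t^-$. Call the resulting graph $G_{\rm match}$. It is bipartite, as every edge joins an entry to an exit.

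**Lemma 5.** *$G_{\rm match}$ has a perfect matching if and only if $s$ reaches $t$.*

*Proof.* The gadget edges form a matching that misses only $s^+$ and $t^-$. So a perfect matching exists exactly when an augmenting path joins these two nodes. Such a path has the form $s^+,x_1^-,x_1^+,\dots,x_p^-,x_p^+,t^-$, where $s,x_1,\dots,x_p,t$ is a directed path in $D$. Conversely, every such directed path gives an augmenting path. ∎

### 4.2 $(s,t)$-Distance

The gadget of $x$ is the single node $x=x^-=x^+$. Call the resulting graph $G_{\rm dist}$. It is bipartite by the parity of the levels.

**Lemma 6.** *In $G_{\rm dist}$, we have $\operatorname{dist}(s,t)=\ell$ if and only if $s$ reaches $t$ in $D$.*

*Proof.* Each edge changes the level by one. Hence a path from $s$ to $t$ has length at least $\ell$, with equality exactly when it follows every arc forwards. ∎

### 4.3 Densest Subgraph

Fix an integer $r\ge2$ that is at least the maximum out-degree of $D$. With $[\cdot]$ denoting an indicator, let

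$$w(x)=r-\operatorname{out}(x)+[x=s]-[x=t].$$

Since $t$ has no outgoing arc, $0\le w(x)\le r+1$. The gadget of $x$ contains the node $x=x^-=x^+$. If $w(x)>0$, it also contains a clique on $2r+1$ new nodes, $w(x)$ of which are joined to $x$. Call the resulting graph $G_{\rm dense}$.

**Lemma 7.** *We have $\rho(G_{\rm dense})>r$ if and only if $s$ does not reach $t$.*

*Proof.* Let $S$ be a node set, let $T=S\cap V(D)$, and let $\partial(T)$ be the number of arcs of $D$ leaving $T$. The edges inside $S$ are of three kinds:

- at most $r|S\setminus T|$ clique edges, since the cliques are $2r$-regular;
- at most $\sum_{x\in T}w(x)$ edges between $T$ and the cliques;
- exactly $\sum_{x\in T}\operatorname{out}(x)-\partial(T)$ edges that come from arcs.

Adding these up gives

$$|E(S)|-r|S|\;\le\;[s\in T]-[t\in T]-\partial(T),$$

with equality when $S$ is the union of the gadgets of the nodes in $T$. Thus the density exceeds $r$ exactly when some $T$ contains $s$, avoids $t$, and has no leaving arc. Such a set exists exactly when $s$ does not reach $t$. ∎

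## 5 Lower Bounds for the Three Families

For each family we use one of the three graphs above, possibly with a static addition, on $N=\Theta(n^2)$ nodes and $\Theta(n^2)$ edges. By Lemmas 4–7, one query reveals $uMv$.

**Complexity of the reduction.** During preprocessing we build the graph for all-ones vectors $u$ and $v$. When a pair arrives, we perform one swap for each bit that differs from the previous pair, and then query.

A swap preserves out-degrees, so it leaves all gadgets unchanged. It replaces two edges $pa,\ p'a'$ by $pa',\ p'a$, which takes four updates. For matching and distance, all four edges respect the bipartition.

In total we make $O(n^2)$ updates and $n$ queries. An algorithm with the running times in Theorem 1 would therefore solve OuMv in time

$$O\bigl(n^2\cdot N^{1/2-\epsilon}+n\cdot N^{1-\epsilon}\bigr)=O(n^{3-2\epsilon}),$$

contradicting Theorem 2. This bound also covers amortization that charges for the initial edges. For a randomized algorithm, we take the majority of $O(\log n)$ independent copies.

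To prove Theorem 1, it remains to keep the graph in each family, including between the four updates of a swap.

### 5.1 Constant-Degree Graph

We use $D$ itself, with $r=2$. The graphs $G_{\rm match}$ and $G_{\rm dist}$ have maximum degree $3$. In $G_{\rm dense}$, clique nodes have degree at most $5$, and a node $x$ of $D$ has degree $\operatorname{in}(x)+2+[x=s]-[x=t]\le4$.

In each swap we delete before we insert, so these bounds always hold. This proves Theorem 1(i). ∎

### 5.2 Expander Graph

**Reduction graph.** Let $X$ be the graph of Theorem 3 with $q=2n$, and call its sides $A$ and $B$. Each side has $4n^2$ nodes, while $D$ has $2n^2$ left leaves and $2n^2$ right leaves. We obtain $D^*$ by adding the following to $D$.

- The graph $X$, with all edges directed from $A$ to $B$.
- An arc from each left leaf to a node of $B$, using distinct nodes.
- An arc to each right leaf from a node of $A$, using distinct nodes.

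Placing $A$ on level $2k$ and $B$ on level $2k+1$ makes $D^*$ layered. No arc enters $A$ or leaves $B$, so a directed path from $s$ to $t$ avoids $X$. Hence Lemma 4 holds for $D^*$.

All in-degrees and out-degrees are at most $9$, and we apply Section 4 with $r=9$. The three resulting graphs have constant degree, and their gadgets have at most $20$ nodes.

**Lemma 8.** *Each of the three graphs built from $D^*$ has constant expansion.*

*Proof.* Call the two children of each inner tree node *first* and *second*. Ignoring directions, define a path $P_x$ from each node $x$ of $D^*$ to $X$. A node of $X$ stays where it is. A leaf steps to its neighbour in $X$. An inner node steps to its first child, follows second children down to a leaf, and then steps into $X$.

A tree node $y$ lies on $P_y$ and on at most one other path. Indeed, the start of that other path is found by climbing from $y$ until we stand on a first child, and then moving to its parent. A node of $X$ is adjacent to at most one leaf, so it lies on at most three paths.

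Let $G$ be one of the three graphs, and let $U_x$ be the union of the gadgets along $P_x$. Each $U_x$ is connected, and every node of $G$ lies in at most three of these sets. The exits of $A$ and the entries of $B$ span a copy $X'$ of $X$ in $G$, and every $U_x$ meets $X'$.

Consider a cut $(S,\bar S)$ of $G$ with $c$ crossing edges. Name its sides so that $S$ contains at most half of $X'$. Then $|S\cap X'|\le c/h_0$. If the gadget of $x$ meets $S$, then the connected set $U_x$ contains a node of $S\cap X'$ or both ends of a crossing edge. Each such node or edge serves at most three choices of $x$, so at most $3(c/h_0+c)$ gadgets meet $S$. Therefore

$$\min\{|S|,|\bar S|\}\le|S|\le 60\,(1+1/h_0)\,c. \qquad ∎$$

In each swap we insert before we delete. Every intermediate graph then contains, as a spanning subgraph, the graph before the swap or the graph after it. So it has constant expansion as well, and its degrees are larger by at most one. This proves Theorem 1(ii). ∎

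### 5.3 Power-law Graph

Since $\beta>2$, we can fix an integer $d_0\ge3$, depending only on $\beta$, such that $\sum_{d>d_0}d^{1-\beta}\le2^{-\beta}/4$.

**Lemma 9.** *For every $\Delta$ there is a constant $C=C(\beta,\Delta)$ with the following property. Given a nonempty graph $H$ of maximum degree at most $\Delta$ and a number $Z\ge C|V(H)|$, one can construct in time polynomial in $Z$ a graph $F$ such that:*

1. *$F$ is bipartite, has a perfect matching, and has density at most $d_0/2$;*
2. *the disjoint union of $H$ and $F$ has $N_d=\lfloor Z/d^\beta\rfloor$ for all $d\ge3$, and falls short of this number by at most one for $d=1,2$.*

*Proof.* Take $C\ge4\max\{\Delta,2\}^\beta$. Then $H$ exceeds none of the target counts, and $|V(H)|\le2^{-\beta}Z/4$. We supply the missing nodes in three steps.

First, for each $3\le d\le d_0$, add copies of $K_{d,d}$ until fewer than $2d$ nodes of degree $d$ are missing.

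Second, for each node of degree $d\ge3$ that is still missing, add a *spider*: a centre with one leg of length one and $d-1$ legs of length two. A spider has $d$ nodes of degree $1$ and $d-1$ nodes of degree $2$. So, for each of the degrees $1$ and $2$, the graph $H$ and the spiders together contain at most

$$|V(H)|+2d_0^3+Z\sum_{d>d_0}d^{1-\beta}\;\le\;2^{-\beta}Z/2+2d_0^3$$

nodes. For large $C$, at least four nodes of each of these degrees are still missing.

Third, add one even cycle and some isolated edges, leaving at most one node missing in each of the degrees $2$ and $1$.

Every component added is bipartite and has a perfect matching. In a spider, the centre is matched along the short leg, and each long leg along its outer edge. Spiders, cycles, and edges have density at most $1$, and $K_{d,d}$ has density $d/2$. ∎

**Reduction graph.** Let $H$ be one of the three graphs built from $D$, with $r=d_0$. Its degrees are bounded by a constant $\Delta$ and do not depend on $u$ and $v$. We apply Lemma 9 once, with $Z=e^\alpha=\Theta(n^2)$, and keep $F$ unchanged throughout. The union has $\Theta(n^2)$ nodes and edges, since $\sum_d d^{1-\beta}$ converges.

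Adding $F$ does not change the $(s,t)$-distance. It does not change whether a perfect matching exists, since $F$ has one. The density of a disjoint union is the larger of the two densities, and $\rho(F)\le r$, so $F$ also does not change whether the density exceeds $r$. One query therefore still reveals $uMv$.

We perform a swap in the order: delete $pa$, insert $pa'$, delete $p'a'$, insert $p'a$. After each step, at most two nodes differ from their usual degree, each by one. Together with Lemma 9 this gives (1), with no error at degrees above $\Delta+1$. This proves Theorem 1(iii). ∎

## 6 Extensions

We finish with two further bounds of [11]. Both assume the OMv conjecture and hold on bipartite graphs.

**Corollary 10** (Varying degree). *For $0\le\tau\le1$ and $\epsilon>0$, problems (a) and (b) admit no algorithm with update time $O(N^{(1+\tau)/2-\epsilon})$ and query time $O(N^{1+\tau-\epsilon})$ on graphs of maximum degree $O(N^\tau)$.*

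*Proof.* Let $b=2^{\lfloor 2\tau k/(1+\tau)\rfloor}\le n$. Shorten the four trees so that each subtree rooted at depth $k$ has $n/b$ leaves. Represent $M_{ij}=1$ by an arc from $L_i[\lceil j/b\rceil]$ to $R_j[\lceil i/b\rceil]$. The digraph is still layered, and the proof of Lemma 4 is unchanged.

Now $N=\Theta(n^{2/(1+\tau)})$, and all degrees are $O(b)=O(N^\tau)$. The $O(n^2)$ updates and $n$ queries would take time $O(n^{3-\epsilon})$. ∎

**Corollary 11** (Approximation). *For every fixed $0<\delta<2$, the bound of Theorem 1(i) also holds for $(3-\delta)$-approximate $(s,t)$-distance.*

*Proof.* In $G_{\rm dist}$, replace each matrix edge by a path of odd length $\lambda=\Theta(\log n)$, with $\lambda\ge12k/\delta$. If $uMv=1$, the distance is at most $4k+\lambda$.

Any path from $s$ to $t$ crosses between the left and right trees an odd number of times, and a single crossing implies $uMv=1$. So if $uMv=0$, the distance is at least $3\lambda>(3-\delta)(4k+\lambda)$. Since $N=O(n^2\log n)$, the total time is still truly subcubic. ∎

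## A Related Work

*Reachability.* The node splitting of Section 4.1 and the layering argument of Section 4.2 are standard. Reductions of this kind are used for dynamic lower bounds in [1, 10].

*Densest subgraph.* The count in Lemma 7 is the one behind the classical relations between density, orientations, and cuts [8, 9]. Regular gadgets set the baseline density in [11] as well. The first OMv reduction for this problem, on general graphs, uses $\Theta(n^3)$ nodes [10], and a dynamic self-reduction to expanders is given in [3]. We know of no earlier reduction with $O(n^2)$ nodes.

*Expanders.* Abboud and Wallheimer observe that local reductions tend to preserve expansion [2]. They also make an OMv instance expanding once and transfer its hardness to several problems [3]. Section 5.2 follows that plan with bounded degrees. Certifying expansion by paths of low congestion is a standard method.

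*Power-law graphs.* Completing a hard instance to a power-law graph is an established technique for static problems [5, 7], and [11] pads its densest subgraph instance with stars. We use spiders and complete bipartite graphs so that the same padding works for all three problems and every $\beta>2$.
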